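\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}{\boldsymbol}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title{QED Effects of Order $\alpha^7$ for Spinless Particles\\ with Arbitrary Masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the complete correction of order $\alpha^7$ to the levels with
$l\ge2$ of two pointlike spinless particles in scalar quantum
electrodynamics (QED). The result is exact in the mass ratio and contains the
self-energy, radiative-recoil and pure-recoil effects. It consists of a
closed-form expression and four Bethe logarithms that depend only on $n$ and
$l$. The two-body pure-recoil term of order $(Z\alpha)^7$ was previously
known to first order in the mass ratio, for a particle of spin $1/2$. We
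specialize the result to pionium, and we evaluate the Bethe logarithms
analytically for circular states of large $n$.
\end{abstract}

\section{Introduction}

Pionium and kaonic atoms such as $K^-\,{}^{20}$Ne are Coulomb bound states of
two spinless particles. In states of high angular momentum the constituents
stay outside the range of the strong interaction, so that the levels can be
predicted from QED. The two masses can be comparable, and in pionium they are
equal. A theory of these systems should therefore avoid an expansion in the
mass ratio.

Jentschura, Soff and Indelicato~\cite{JSI} gave a short derivation of the
$\alpha^4$ spectrum and obtained the correction of order $\alpha^5\ln\alpha$.
For $l>0$, the levels are now known through order $\alpha^6$ for arbitrary
masses~\cite{ZPP,PYP}. The results of order $\alpha^7$ concern spin $1/2$.
The self-energy was treated for a fixed nucleus in~\cite{JCP}, and for
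arbitrary masses and $l>0$ by Patk\'o\v{s} and Pachucki~\cite{PP}. Maro\'n
and Pachucki~\cite{MP} have calculated all recoil terms of first order in the
mass ratio. Photon exchange between the two electrons in triplet helium was
treated in~\cite{He}. For spinless particles, the recent
compilation~\cite{PPP} uses the nonrecoil spin-$1/2$ value as a substitute
for the unknown $\alpha^7$ term.

Here we calculate this term for all states with $l\ge2$; the result is
Eq.~\eqref{main}. To our knowledge, it is the first complete $\alpha^7$
correction for a two-body system with exact dependence on both masses.
Section~\ref{sec:breit} identifies the contributions. The ultrasoft photons
are treated in Sec.~\ref{sec:us} by the method of~\cite{JCP,PP}. The soft
photons are treated in Secs.~\ref{sec:soft} and~\ref{sec:amp}, where a
fluctuation determinant and one unitarity cut replace the usual time-ordered
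diagrams. Section~\ref{sec:hard} gives the hard part, and
Sec.~\ref{sec:eval} the sum. We work within perturbative QED, using
dimensional regularization and the expansion by regions~\cite{BS,PS}.

\section{Breit Hamiltonian and Power Counting}
\label{sec:breit}

The particles have masses $m_a$ and charges $e_a=z_ae$, with $z_1=1$,
$z_2=-Z$ and $e^2=4\pi\alpha$. Masses and charges are renormalized on shell.
Quartic scalar couplings are counted as $O(\alpha^2)$, the order at which
renormalization requires them. No other charged fields are included. We
expand in $\alpha$ at fixed $Z$ and fixed mass ratio, and set
$\hbar=c=\mu=1$, where $\mu$ is the reduced mass. Define
\begin{equation}
\eta_a=\frac{\mu}{m_a},\qquad \rho=\eta_1\eta_2,\qquad
q_j=\eta_1^j-Z(-\eta_2)^j .
\end{equation}
From $\eta_1+\eta_2=1$ one finds
\begin{equation}\label{qid}
q_1^2=\sum_a z_a^2\eta_a^2+2Z\rho,\qquad q_1q_3=q_2^2+Z\rho,\qquad
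(1+Z)\rho=(1-\rho)q_1-q_3 .
\end{equation}

In $d=3-2\eps$ dimensions, the Schr\"odinger and Breit Hamiltonians are
\begin{equation}
H_0=\frac{p^2}{2}+V,\qquad
H_{\rm B}=-\frac{1-3\rho}{8}\,p^4+\rho\,p_iU_{ij}p_j ,
\end{equation}
\begin{equation}
V=\frac{e_1e_2\,\Gamma(d/2-1)}{4\pi^{d/2}\,r^{d-2}},\qquad
U_{ij}=\frac V2\left[\delta_{ij}+(d-2)\hat r_i\hat r_j\right].
\end{equation}
Let $f=-dV/dr$ and $V_{ij}=\partial_i\partial_jV$. For $r\neq0$,
\begin{equation}\label{Vid}
V_{ij}=\frac fr\,(d\,\hat r_i\hat r_j-\delta_{ij}),\quad
\partial_iU_{ij}=0,\quad \nabla^2U_{ij}=-V_{ij},\quad
U_{ij}V_{ij}=\frac{d-1}{2}f^2 .
\end{equation}
Functions of $\bs r$ and $\bs p$ are Weyl ordered, and
$p_r=\hat{\bs r}\cdot\bs p$. For $g\propto r^{-s}$, the relation
$\langle[H_0,g\,\bs r\cdot\bs p]\rangle=0$ gives
\begin{equation}\label{virial}
\langle g\,(p^2-s\,p_r^2)\rangle=-\langle g\,rf\rangle,
\qquad\text{in particular}\qquad
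\langle V_{ij}p_ip_j\rangle=\langle f^2\rangle .
\end{equation}
A factor $(4\pi)^\eps e^{-\gamma\eps}$, with Euler's constant $\gamma$,
multiplies every pole below and is omitted.

The four momentum regions contribute as follows.
\begin{itemize}
\item \emph{Potential photons} alone give only even powers of $\alpha$.

\item \emph{Ultrasoft photons} have $k\sim\alpha^2$. One such photon
contributes at order $\alpha^5$, and its corrections of relative order
$\alpha^2$ are needed. A second ultrasoft photon, or an additional soft loop,
first enters at order $\alpha^8$.

\item \emph{Soft photons} have frequency $\omega\sim1/r$. They generate terms
in the effective Lagrangian of size
\begin{equation}
\frac{\alpha}{r}\Big(\frac{\alpha}{mr}\Big)^{j}v^{2k}
\Big(\frac1{mr}\Big)^{h}\sim\alpha^{2+2j+2k+h}.
\end{equation}
Here $2k$ counts time derivatives, whose number is even by time reversal, and
$h\ge1$ counts loops of the fluctuating particle coordinates. A soft loop
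requires $j\geq1$. The term $(j,k,h)=(1,0,1)$ is a potential $V_5$ of order
$\alpha^5$. At order $\alpha^7$ we need $(2,0,1)$, $(1,1,1)$, $(1,0,3)$, and
the second-order effect of $V_5$ and $H_{\rm B}$.

\item \emph{Hard loops} have $k\sim m_a$ and generate local operators.
Two-particle contact operators contribute at order $\alpha^{2l+4}$ or higher
and drop out for $l\ge2$. They include annihilation, vacuum polarization and,
by Maxwell's equations, the form-factor terms. Light-by-light scattering
enters beyond order $\alpha^7$. What remains is the one-loop electric
polarizability of each particle.
\end{itemize}

\section{Ultrasoft Photon Effects}
\label{sec:us}

With $H=H_0+H_{\rm B}$, the shift due to one ultrasoft photon is the real
part of
\begin{equation}\label{Eus0}
E_{\rm us}=-e^2\int\frac{d^dk}{(2\pi)^d\,2k}\,(\delta_{ij}-\hat k_i\hat k_j)
\Big\langle J_i^\dagger(\bs k)\,\frac1{H-E+k+\rho k^2/2}\,J_j(\bs k)\Big\rangle .
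\end{equation}
The term $\rho k^2/2$ is the recoil energy of the atom. To the required
order, the current is
\begin{equation}
\bs J(\bs k)=\bs J-\bs p\left[iq_2\,\bs k\cdot\bs r
+\tfrac12q_3(\bs k\cdot\bs r)^2\right].
\end{equation}
A uniform vector potential only shifts the particle momenta. Hence
$\bs J=\sum_az_a\,\partial H/\partial\bs p_a$, which by~\eqref{qid} is
\begin{equation}\label{J}
\bs J=q_1\bs p+\delta\bs J,\qquad
\delta\bs J=-\tfrac12q_3\,p^2\bs p+[(1-\rho)q_1-q_3]\,U\bs p .
\end{equation}
A spinless particle has no direct coupling to the field strength at this
order.

The angular integration uses the average
\[
\overline{(\delta_{ij}-\hat k_i\hat k_j)\hat k_k\hat k_l}
=\frac{(d+1)\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl}
-\delta_{il}\delta_{jk}}{d(d+2)} .
\]
It leads to the operators
\begin{equation}
Q_{ij}=r_ir_j-\frac{r^2}{d}\delta_{ij},\qquad
\bs W=(d+1)r^2\bs p-2\bs r\,(\bs r\cdot\bs p).
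\end{equation}
The antisymmetric part of $r_ip_j$ commutes with $H_0$ and gives a scaleless
integral. Let $\Delta=H_0-E$, where $E$ is the energy of the reference state.
For $j=0,2$ the radial integral is
$\int_0^\infty dk\,k^{d-2+j}/(\Delta+k)=-\pi\Delta^{1+j-2\eps}/\sin2\pi\eps$.
Therefore
\begin{align}\label{Eus1}
E_{\rm us}=e^2C_\eps\re\Big[&\frac{d-1}{d}
\langle\bs J\,(H-E)^{1-2\eps}\bs J\rangle_H
+\frac{d-1}{2}\rho q_1^2\langle\bs p\,\Delta^{2-2\eps}\bs p\rangle\nonumber\\
&+\frac{q_2^2}{4(d+2)}\langle Q_{ij}\Delta^{5-2\eps}Q_{ij}\rangle
-\frac{q_1q_3}{d(d+2)}\langle\bs p\,\Delta^{3-2\eps}\bs W\rangle\Big].
\end{align}
In the first term the state and its energy are those of $H$, and we retain
the part linear in $H_{\rm B}$ and $\delta\bs J$. The prefactor is
\begin{equation}
C_\eps=\frac{\pi}{(4\pi)^{d/2}\Gamma(d/2)\sin2\pi\eps},\qquad
e^2C_\eps\Delta^{-2\eps}=\frac\alpha\pi\Big[\frac1{2\eps}+1-\ln2\Delta\Big]
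+O(\eps).
\end{equation}

The pole multiplies sum rules, which we need in $d$ dimensions. For Hermitian
operators, $\re\langle A\Delta C\rangle=\frac12\langle[A,[H_0,C]]\rangle$.
In the cases at hand this equals $\frac12\langle\{A,\dot C\}\rangle$, with a
Poisson bracket. Indeed, the only higher Weyl-ordering terms are linear in
the interaction and independent of $\bs p$. They are proportional to
$\nabla^4V$ and vanish for $l\ge2$, as do all terms containing $\nabla^2V$.
The equations of motion give $\ddot p_i=-V_{ij}p_j$ and
\begin{align*}
\ddot Q_{ij}&=2(p_ip_j+rf\,\hat r_i\hat r_j)-\text{trace},\\
\dddot Q_{ij}&=2f(2\hat r_ip_j+2\hat r_jp_i-d\,p_r\hat r_i\hat r_j)-\text{trace},\\
\dot{\bs W}&=2d(\bs r\cdot\bs p)\bs p-2p^2\bs r+(d-1)r^2f\hat{\bs r}.
\end{align*}
With~\eqref{Vid} and~\eqref{virial}, the four sum rules are
\begin{align}
\langle\bs J(H-E)\bs J\rangle_H
&=\Big\langle\frac{q_1^2}{2}\nabla^2H_{\rm B}
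+q_1V_{ij}\frac{\partial\,\delta J_i}{\partial p_j}\Big\rangle
=\Big[\frac{d-1-d\rho}{2}q_1^2-\frac{d+1}2q_1q_3\Big]\langle f^2\rangle,
\nonumber\\
\langle\bs p\,\Delta^2\bs p\rangle&=\langle f^2\rangle,\nonumber\\
\langle Q_{ij}\Delta^5Q_{ij}\rangle
&=\tfrac12\langle\{\ddot Q_{ij},\dddot Q_{ij}\}\rangle
=\frac2d\big\langle(6d-8)V_{ij}p_ip_j+(d-1)(d^2-2d+8)f^2\big\rangle,\nonumber\\
\re\langle\bs p\,\Delta^3\bs W\rangle
&=\tfrac12\langle\{\dot W_i,\ddot p_i\}\rangle
=\frac{d-1}2\big\langle-2d\,V_{ij}p_ip_j+(d-1)(d-2)f^2\big\rangle .
\label{sumrules}
\end{align}
If the powers $\Delta^{-2\eps}$ are omitted, the bracket in~\eqref{Eus1} thus
becomes $\mathcal U(d)\langle f^2\rangle$, where by~\eqref{qid}
\begin{equation}\label{Ud}
\mathcal U(d)=\frac{(d-1)^2}{2d}\sum_az_a^2\eta_a^2
+\frac{2(d-1)(d-2)}{d(d+2)}Z\rho
-\frac{(d-3)(d^2+2d-4)}{2d(d+2)}q_2^2 .
\end{equation}

The logarithms are evaluated at $d=3$ in atomic units ($\mu=Z\alpha=1$). Put
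\[
(A|C)_k=\re\langle A\cdot\Delta^k\ln|2\Delta|\,C\rangle .
\]
Let $\delta[X]$ be the first-order change of $(\bs p|\bs p)_1$ under
$H_0\to H_0+X$. With $\varphi(\Delta)=\Delta\ln|2\Delta|$, it reads
\begin{equation}
\delta[X]=2\re\Big\langle X\frac1{(E-H_0)'}\,\bs p\,\varphi(\Delta)\bs p\Big\rangle
+\sum_{b,c}\bs p_{0b}\cdot\bs p_{c0}\,(X-\langle X\rangle)_{bc}\,
\frac{\varphi(\Delta_b)-\varphi(\Delta_c)}{\Delta_b-\Delta_c},
\end{equation}
where $0$ labels the reference state. The logarithms in~\eqref{Eus1} combine
to
\begin{equation}\label{B}
\mathcal B=q_1^2(b_1+\rho\,b_2)+q_2^2\,b_3+q_1q_3\,b_4 ,
\end{equation}
with four Bethe logarithms that are independent of the masses and charges:
\begin{align}
b_1&=\tfrac23\,\delta[-\tfrac18p^4]+\tfrac43(\bs p|U\bs p)_1,\nonumber\\
b_2&=\tfrac23\,\delta[\tfrac38p^4+p_iU_{ij}p_j]-\tfrac43(\bs p|U\bs p)_1
+(\bs p|\bs p)_2,\nonumber\\
b_3&=\tfrac1{20}(Q|Q)_5,\nonumber\\
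b_4&=-\tfrac23(\bs p\,|\,p^2\bs p+2U\bs p)_1-\tfrac1{15}(\bs p|\bs W)_3 .
\label{bi}
\end{align}
Their spectral integrands fall off as $\Delta^{-l-1/2}$ up to logarithms, so
the sums converge. Expanding~\eqref{Ud} about $d=3$ and writing
$\lambda=(Z\alpha)^2$, we obtain
\begin{align}\label{Eus}
E_{\rm us}=\frac\alpha\pi\langle f^2\rangle\Big[&
\Big(\frac1{3\eps}+\frac29-\frac23\ln\lambda\Big)\sum_az_a^2\eta_a^2
+\Big(\frac2{15\eps}+\frac2{225}-\frac4{15}\ln\lambda\Big)Z\rho\nonumber\\
&+\frac{11}{30}q_2^2\Big]-\frac\alpha\pi(Z\alpha)^6\mathcal B .
\end{align}
The terms proportional to $z_1^2$ agree with the spin-independent low-energy
part of~\cite{PP}. In that work the finite part of the recoil integral is
defined with a cutoff, which moves $\frac13\rho\eta_1^2\langle f^2\rangle$
between the Bethe logarithm and the explicit term.

\section{Soft Photon Effects}
\label{sec:soft}

We use the worldline representation of scalar QED~\cite{Feynman}. After the
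photon field has been integrated out, the Euclidean action is
\begin{equation}
\sum_am_a\int|dx_a|+\frac12\sum_{a,b}e_ae_b\iint dx_a\cdot dx_b\;D(x_a-x_b),
\end{equation}
where $D$ is the massless scalar propagator. We split each path into a slow
part, governed at lower order by $H$, and a spatial displacement of frequency
$\omega\sim1/r$. All terms with $h=1$ are contained in
$\frac12\operatorname{Tr}\ln\mathcal K$, where $\mathcal K$ is the second
variation of the action. In the soft region the integrand is expanded in
every quantity that is small compared with $\omega$. Power singularities at
$\omega=0$ belong to the potential region and are removed by analytic
continuation in the power of $\omega$.

For slow paths at rest, the blocks of $\mathcal K$ are
\begin{equation}
(\mathcal K_{aa})_{ij}=(m_a\omega^2+e_a^2G_0)\delta_{ij}+V_{ij},\qquad
(\mathcal K_{12})_{ij}=e_1e_2G_{ij},\qquad
G_{ij}=(\omega^2\delta_{ij}-\partial_i\partial_j)Y_0 .
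\end{equation}
Here $\omega>0$, $\nu=d/2-1$, and
\begin{equation}
Y_j=(2\pi)^{-d/2}\Big(\frac\omega r\Big)^{\nu+j}K_{\nu+j}(\omega r),\qquad
G_0=\frac{d-1}{d}\,\frac{\Gamma(1-d/2)}{(4\pi)^{d/2}}\,\omega^d .
\end{equation}
The quantity $G_0$ is the dimensionally regularized value of $G$ at $r=0$ and
describes radiation reaction. The Bessel functions give
$\partial_rY_j=-rY_{j+1}$. The longitudinal and transverse eigenvalues of $G$
are $G_L=-(d-1)Y_1$ and $G_T=\omega^2Y_0+Y_1$, with $G_L-G_T=-r^2Y_2$.

Terms without $\mathcal K_{12}$ are scaleless, and terms with four factors
of $\mathcal K_{12}$ are of order $\alpha^9$. We are left with
\begin{equation}\label{trace}
-\int_0^\infty\frac{d\omega}{2\pi}\,
\tr\,\mathcal K_{11}^{-1}\mathcal K_{12}\mathcal K_{22}^{-1}\mathcal K_{21}
=V_5+V_b+V_c+\dots
\end{equation}
With $\kappa=e_1^2e_2^2\rho/2\pi$, the three terms are
\begin{equation}
V_5=-\kappa\!\int\!\frac{d\omega}{\omega^4}\tr G^2,\quad
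V_b=\kappa\!\int\!\frac{d\omega}{\omega^6}V_{ij}(G^2)_{ij},\quad
V_c=\kappa\sum_ae_a^2\eta_a\!\int\!\frac{d\omega}{\omega^6}G_0\tr G^2 .
\end{equation}

All integrals follow from the Mellin transform of a product of two Bessel
functions (formula 6.576.4 of~\cite{GR}). With $S=2\sigma+d$,
\begin{equation}\label{Isigma}
I_\sigma\equiv\kappa\int_0^\infty d\omega\,\omega^{2\sigma-1}Y_1^2
=\kappa\,\frac{2^{S-3}\,\Gamma(\sigma)\Gamma(\sigma+d)\Gamma(S/2)^2}
{(2\pi)^d\,\Gamma(S)\,r^{2\sigma+2d}} .
\end{equation}
Put $w=S/(S+1)$. Replacing $Y_1^2$ by an entry in the first row below
multiplies $I_\sigma$ by the entry in the second row:
\begin{equation}\label{ratios}
\begin{array}{c|c|c|c|c}
\omega^2Y_0Y_1&\omega^4Y_0^2&r^2\omega^2Y_1^2&r^2Y_1Y_2&r^2Y_2^2/\omega^2\\[2pt]
\hline
\rule{0pt}{13pt}\sigma&\sigma(\sigma+1)w&\sigma(\sigma+d)w&\sigma+d&
(\sigma+d)/(\sigma-1)
\end{array}
\end{equation}
Thus $G_T^2$ gives the factor $1+2\sigma+\sigma(\sigma+1)w$, and $\tr G^2$
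gives $(d-1)[S+\sigma(\sigma+1)w]$.

Write $I=I_{-3/2}$ and $\ell_r=\ln r+\gamma$. The expansion
of~\eqref{Isigma} gives
\begin{equation}\label{V5}
V_5=7\eps I=-\frac{7\rho(Z\alpha)^2}{6\pi r^3},\qquad
rfI=\frac\alpha\pi\,\frac{Z\rho f^2}{6}\Big[\frac1\eps+2\ell_r-2\Big],
\end{equation}
up to $O(\eps)$. The first expression is the Araki--Sucher
potential~\cite{AS}.

In $V_b$ we have $V_{ij}(G^2)_{ij}=(d-1)(f/r)(G_L^2-G_T^2)$ and
$\sigma=-5/2$. The third entry of~\eqref{ratios} gives
$I_{-5/2}=-\frac25(1+5\eps)r^2I$ to relative order $\eps$, so that
\begin{equation}\label{Vb}
V_b=(d-1)\frac fr\Big[(d-1)^2+4-\frac{15}2\,\frac{1+\eps}{1+2\eps}\Big]I_{-5/2}
=-\Big(\frac25+\frac65\eps\Big)rfI .
\end{equation}
In $V_c$ we have $\sigma=-1-\eps$,
$S+\sigma(\sigma+1)w=1-\frac72\eps+O(\eps^2)$, and
$I_{-1-\eps}=\frac{\rho f^2}{4\pi}[\frac1\eps+2\ell_r+2\ln2]$. This gives
\begin{equation}\label{Vc}
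V_c=\frac\alpha\pi f^2\rho\sum_az_a^2\eta_a
\Big[-\frac1{3\eps}+\frac{17}{18}-\frac23\ell_r\Big].
\end{equation}
The term $a=1$ agrees with Eq.~(54) of~\cite{PP}, which was derived from
time-ordered diagrams in the Coulomb gauge.

We now calculate the terms with two time derivatives. At first, let particle
2 be at rest, and let particle 1 follow an arbitrary slow path with Euclidean
velocity $\bs u(\tau)$. Let $\omega$ be the frequency at particle 2. The
Lorentz force exerted on particle 1 by a displacement of particle 2 gives
\[
\mathcal K_{12}=e_1e_2\,e^{i\omega\tau}(G+i\omega M),\qquad
M_{ij}=u_j\partial_iY_0-\delta_{ij}\,\bs u\cdot\nabla Y_0 .
\]
The free action gives
$(\mathcal K_{11})_{ij}=-m_1\partial_\tau[(1-\frac12u^2)\delta_{ij}-u_iu_j]\partial_\tau$.
Its inverse is applied with the help of
\[
\partial_\tau^{-1}\,e^{i\omega\tau}(G+i\omega M)=\frac{e^{i\omega\tau}}{i\omega}
\Big[G+i\Big(\omega M+\frac{\dot G}{\omega}\Big)-\dot M
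-\frac{\ddot G}{\omega^2}+\dots\Big].
\]
An integration by parts in $\tau$ removes the accelerations. The correction
to the Euclidean Lagrangian is then
\begin{equation}
-\kappa\int\frac{d\omega}{\omega^4}\Big[\frac{u^2}2\tr G^2+\bs u\cdot G^2\bs u
+\omega^2M_{ij}M_{ij}+4M_{ij}\dot G_{ij}
+\frac3{\omega^2}\dot G_{ij}\dot G_{ij}\Big].
\end{equation}
In terms of the radial and transverse components of $\bs u$,
\begin{align*}
M_{ij}M_{ij}&=r^2Y_1^2\,[u_T^2+(d-1)u_r^2],\\
M_{ij}\dot G_{ij}&=r^2Y_1\,[Y_2u_T^2-(d-1)(\omega^2Y_1+Y_2)u_r^2],\\
\dot G_{ij}\dot G_{ij}&=2r^2Y_2^2u_T^2
+(d-1)r^2[(\omega^2Y_1+Y_2)^2+(d-1)Y_2^2]\,u_r^2 .
\end{align*}
We return to real time by $\bs u=-i\bs v$. With~\eqref{ratios}, the
correction to the potential (minus the Lagrangian) becomes
\begin{equation}\label{Qv}
\mathcal V(\bs v)=-\tfrac12V_5v^2+I\,(a_Tv_T^2+a_rv_r^2),
\end{equation}
where, at $\sigma=-3/2$ and up to $O(\eps^2)$,
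\begin{align}
a_T&=1+2\sigma+\sigma(\sigma+1)w+(\sigma+d)\Big[\sigma w+4+\frac6{\sigma-1}\Big]
=\frac25-\frac\eps5,\nonumber\\
a_r&=(d-1)\Big\{d-1+(\sigma+d)\Big[2+\frac{3d}{\sigma-1}\Big]\Big\}
=-\frac45+\frac{52}5\eps .\label{aT}
\end{align}

This determines the result when both particles move. The acceleration-free
form of the Lagrangian is unique, because every total derivative of this
order contains an acceleration. Apart from the factor $\kappa$ it contains no
masses, so it is symmetric in the two particles. Such a quadratic form is
fixed by its values for $\bs v_2=0$ and for $\bs v_1=\bs v_2$, and the latter
follow by boosting $V_5$. The correction to the potential is therefore
\begin{equation}\label{both}
\mathcal V(\bs v_1-\bs v_2)
-\tfrac12V_5\,(\bs v_1\cdot\bs v_2+3v_{1r}v_{2r}).
\end{equation}

To first order, we may substitute $\bs v_1=\eta_1\bs p$ and
$\bs v_2=-\eta_2\bs p$. Since $I\propto r^{-3+4\eps}$, we write
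\[
a_Tp_T^2+a_rp_r^2=a_T\,[p^2-(3-4\eps)p_r^2]+\tfrac{42}5\eps\,p_r^2
\]
and apply~\eqref{virial} to the first term. The second term contributes
$\frac65V_5p_r^2$. A second use of~\eqref{virial} gives
$\langle V_5p_r^2\rangle=\frac13\langle V_5(p^2+V)\rangle$. The sum
of~\eqref{Vb} and~\eqref{both} then has the expectation value
$E_{\rm x}+E_{\rm v}$, with
\begin{align}
E_{\rm x}&=-\Big(\frac45+\eps\Big)\langle rfI\rangle
=\frac\alpha\pi Z\rho\Big\langle f^2\Big[-\frac2{15\eps}+\frac1{10}
-\frac4{15}\ell_r\Big]\Big\rangle,\label{Ex}\\
E_{\rm v}&=\Big\langle V_5\Big[\Big(\rho-\frac1{10}\Big)p^2
+\Big(\frac25+\frac\rho2\Big)V\Big]\Big\rangle .\label{Ev}
\end{align}

The $d$-dependence of the pure-recoil terms can be checked. To first order in
$1/m_2$, the soft integrand at small $\omega$ must match the large-frequency
tail of~\eqref{Eus1}. The coefficient of $\omega^{-1-2\eps}$ in the soft
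integrand is the residue at $S=0$, that is, at $\sigma=-d/2$. There
\eqref{aT} gives $a_T=-a_r/(d-1)=(d-1)(d-2)/(d+2)$, and $V_b$ contributes
the same amount as~\eqref{Qv}. Their sum is
\[
\frac{2\sin\pi\eps}{\pi}\,e^2C_\eps\,
\frac{2(d-1)(d-2)}{d(d+2)}\,Z\rho\,\langle f^2\rangle\,\omega^{-1-2\eps}.
\]
This is the tail belonging to the $Z\rho$ term of~\eqref{Ud}, for every $d$.

\section{Corrections to the Araki--Sucher Potential}
\label{sec:amp}

The term $(j,k,h)=(1,0,3)$ is a multiple of $e_1^2e_2^2/r^5$. We fix its
coefficient from the two-photon cut of the one-loop scattering amplitude,
following the dispersive method of Feinberg and Sucher~\cite{FS,Holstein}.

In the $t$-channel rest frame, the tree amplitude for the annihilation of a
pair of type $a$, with momenta $\pm\bs P_a$, into two photons is
\[
2e_a^2\Big[\delta^\perp_{ij}
-\frac{2P^\perp_{ai}P^\perp_{aj}}{m_a^2+(P_a^{\perp})^2}\Big].
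\]
Here $\perp$ refers to the photon direction $\hat{\bs k}$. For small $t$ we
have $\bs P_a=i\bar m_a\hat{\bs n}_a$, with $\bar m_a^2=m_a^2-t/4$. Define
$c_a=\hat{\bs k}\cdot\hat{\bs n}_a$, $\tau_a^2=t/4\bar m_a^2$ and
$y=\hat{\bs n}_1\cdot\hat{\bs n}_2=(s-u)/4\bar m_1\bar m_2$, where $s,t,u$
are the Mandelstam variables. The polarization sum of the product of the two
amplitudes is $8e_1^2e_2^2\mathcal A$, with
\begin{equation}
\mathcal A=\frac{(1+\tau_1^2)(1+\tau_2^2)+2(y-c_1c_2)^2-(1-c_1^2)(1-c_2^2)}
{(\tau_1^2+c_1^2)(\tau_2^2+c_2^2)} .
\end{equation}

The part that contributes to odd orders in $\alpha$ is obtained by expanding
in $\tau_a^2$ with $c_a\to c_a+i0$. The residues omitted by this prescription
are odd in $\sqrt t$ or in $\sqrt{y^2-1}$. They belong to the potentials of
even order and to the iteration of one-photon exchange. For even $a+b$, one
Feynman parameter gives the angular average
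\[
\overline{c_1^{-a}c_2^{-b}}=\frac1{1-a-b}
\Big[1-\frac{ab}{a+b+1}(y-1)+\dots\Big].
\]
Hence
\begin{equation}
\overline{\mathcal A}=\frac73+\frac{28}{15}(y-1)
+\frac25(\tau_1^2+\tau_2^2)+\dots
\end{equation}
The leading term reproduces $V_5$.

Let $\bar{\bs p}$ be the mean of the initial and final momenta, which is the
variable corresponding to Weyl ordering. Then $y-1=\bar p^2/2$. The
nonrelativistic normalization supplies the factor
$m_1m_2/E_1E_2=1-\frac12(1-2\rho)(\bar p^2-t/4)$. The on-shell potential is
therefore the Fourier transform of $V_5$ multiplied by
\begin{equation}
1+\Big(\rho-\frac1{10}\Big)\bar p^2+\frac{47}{280}(1-2\rho)\,t .
\end{equation}
The coefficient of $\bar p^2$ independently confirms that in~\eqref{Ev}. The
last term gives
\begin{equation}\label{Eh3}
E_{\rm t}=\frac{47}{280}(1-2\rho)\langle\nabla^2V_5\rangle
=\frac{141}{140}(1-2\rho)\langle V_5/r^2\rangle .
\end{equation}

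It remains to calculate the change of $\langle V_5\rangle$ caused by
$H_{\rm B}$. We use atomic units and write $R_k=\langle r^{-k}\rangle$. Up to
contact terms,
\begin{equation}
H_{\rm B}=-\frac{1-3\rho}2H_0^2+\frac{1-\rho}2(H_0V+VH_0)-\frac12V^2
+\frac{i\rho}2[H_0,p_r].
\end{equation}
We consider the effect of each term on $R_3=2/[n^3l(l+1)(2l+1)]$.
\begin{itemize}
\item The first term does not change the wave function.
\item In the second, write $H_0V+VH_0=2EV+\Delta V+V\Delta$, where
$\Delta=H_0-E$ as before. The part $2EV$ rescales the charge and changes
$R_3$ by $6ER_3$. The rest changes the wave function by
$-(V-\langle V\rangle)\psi$, and $R_3$ by $2R_4+4ER_3$.
\item The third shifts $l$ by $-1/(2l+1)$ at fixed $n-l$. It changes $R_3$ by
$c_{nl}R_3$, where
\begin{equation}\label{cnl}
c_{nl}=\frac1{2l+1}\Big(\frac3n+\frac1l+\frac1{l+1}+\frac2{2l+1}\Big).
\end{equation}
\item The fourth changes the wave function by $-\frac{i\rho}2p_r\psi$, and
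$R_3$ by $-\frac32\rho R_4$.
\end{itemize}
With $E=-1/2n^2$, the total is
\begin{equation}\label{dR3}
\delta R_3=\Big[c_{nl}-\frac{5(1-\rho)}{2n^2}\Big]R_3
+\Big(1-\frac52\rho\Big)R_4 .
\end{equation}
In~\eqref{Ev} we use the Weyl-ordered expectation value
$\langle p^2r^{-3}\rangle=-R_3/n^2+2R_4+\frac32R_5$. The contributions
\eqref{Ev}, \eqref{Eh3} and~\eqref{dR3} then add up to
$-\rho(Z\alpha)^7\,T/\pi$, where
\begin{equation}\label{T}
T=\frac76\Big[c_{nl}-\frac{24-15\rho}{10n^2}\Big]R_3
+\frac76\Big(\frac25-\rho\Big)R_4+\Big(1-\frac35\rho\Big)R_5 .
\end{equation}

\section{Hard Photon Effects}
\label{sec:hard}

The polarizability follows from the self-energy in a constant field, expanded
to second order in the field before the loop integration. We use the
Euclidean metric and set the mass of the particle to one. Let
\[
[\Pi_\mu,\Pi_\nu]=iF_{\mu\nu},\qquad P=\Pi-k,\qquad
\mathcal G=(P^2+1)^{-1},\qquad (FP)_\mu=F_{\mu\nu}P_\nu ,
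\]
and $F^2=F_{\mu\nu}F_{\mu\nu}$. In the Feynman gauge, the shift of the
squared mass is
\begin{equation}
\Sigma=-e_a^2\int_k\frac1{k^2}\,(2P+k)_\mu\,\mathcal G\,(2P+k)_\mu,\qquad
\int_k=\int\frac{d^{4-2\eps}k}{(2\pi)^{4-2\eps}} .
\end{equation}
We use the identities
\[
2k\cdot P=(\Pi^2+1)-\mathcal G^{-1}-k^2,\qquad
[P_\mu,[P_\mu,\mathcal G]]=-8(FP)^2\mathcal G^3+2F^2\mathcal G^2+O(F^3).
\]
Between states with $\Pi^2=-1$, and without scaleless terms, they give
\begin{equation}\label{Sigma}
\Sigma=-e_a^2\int_k\frac1{k^2}
\left[-4\mathcal G+16(FP)^2\mathcal G^3-4F^2\mathcal G^2-k^2\mathcal G\right].
\end{equation}

The Weyl symbol of an operator function $g(\Pi^2)$ is
$g-\frac14F^2g''-\frac13\Phi g'''+O(F^4)$, where $\Phi=(F\Pi)^2$. We apply
this rule to $\mathcal G$, integrate over $k$, and apply the inverse rule
before going on shell. With a Feynman parameter $x$, the denominator is
$x+x(1-x)\Pi^2$, which becomes $x^2$ on shell. In units of
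$\Gamma(1+\eps)/(4\pi)^{2-\eps}$, the terms quadratic in the field are
\begin{align*}
\int_k\frac{\mathcal G}{k^2}&=(1+\eps)\int_0^1\frac{dx}{x^{2\eps}}
\Big[\frac{2+\eps}{3}\frac{(1-x)^2}{x^2}\Phi+\Big(\frac14-\frac1{3x}\Big)F^2\Big]
=\Big(\frac2{3\eps}+1\Big)\Phi+\Big(\frac1{6\eps}+\frac5{12}\Big)F^2,\\
\int_k\frac{(FP)^2\mathcal G^3}{k^2}&=\int_0^1\frac{dx}{x^{2\eps}}
\Big[\frac{1+\eps}2\frac{(1-x)^2}{x^2}\Phi+\frac{F^2}4\Big]
=\Big(\frac1{2\eps}+\frac12\Big)\Phi+\frac{F^2}4,\\
\int_k\frac{F^2\mathcal G^2}{k^2}&=-\frac{F^2}{2\eps},\qquad\qquad
\int_k\mathcal G=-\frac{F^2}{12}.
\end{align*}
Consequently,
\begin{equation}\label{Sigma2}
\Sigma=-\frac{z_a^2\alpha}{4\pi}\Big[\Big(\frac{16}{3\eps}+4\Big)\Phi
+\Big(\frac4{3\eps}+\frac{29}{12}\Big)F^2\Big].
\end{equation}
A particle at rest in the Coulomb field of its partner has $\Phi=f^2$ and
$F^2=-2f^2$. Its energy shift is $\Sigma/2m_a$. Restoring the masses, we find
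\begin{equation}\label{Ehard}
E_{\rm hard}=\frac\alpha\pi\langle f^2\rangle\sum_az_a^2\eta_a^3
\Big[-\frac1{3\eps}+\frac5{48}-\frac23\ln\eta_a\Big].
\end{equation}

As a check on~\eqref{Sigma2}, consider the lowest Landau level in a magnetic
field $B$. Adding the dipole term of~\eqref{Eus1} gives the shift
$\frac{\alpha m}{2\pi}(eB/m^2)^2[\frac43\ln(m^2/2eB)-\frac7{72}]$, which is
the weak-field result for spin zero~\cite{Tsai}.

\section{Evaluation of the QED Correction}
\label{sec:eval}

Table~\ref{tab} collects the terms proportional to $f^2$. We have used
$\eta_a^2=\eta_a^3+\rho\eta_a$. The poles cancel separately for each charge
and mass structure.

\begin{table}[ht]
\centering
\caption{Coefficients of $(\alpha/\pi)f^2$ from Eqs.~\eqref{Eus},
\eqref{Vc}, \eqref{Ex} and~\eqref{Ehard}. The first two rows are summed over
$a$.}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lccc}
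\hline\hline
Structure&Ultrasoft&Soft&Hard\\ \hline
$z_a^2\eta_a^3$&$\frac1{3\eps}+\frac29-\frac23\ln\lambda$&0&
$-\frac1{3\eps}+\frac5{48}-\frac23\ln\eta_a$\\
$z_a^2\eta_a\rho$&$\frac1{3\eps}+\frac29-\frac23\ln\lambda$&
$-\frac1{3\eps}+\frac{17}{18}-\frac23\ell_r$&0\\
$Z\rho$&$\frac2{15\eps}+\frac2{225}-\frac4{15}\ln\lambda$&
$-\frac2{15\eps}+\frac1{10}-\frac4{15}\ell_r$&0\\
$q_2^2$&$\frac{11}{30}$&0&0\\ \hline\hline
\end{tabular}
\end{table}

Adding~\eqref{T} and the Bethe logarithms, we obtain the complete correction
of order $\alpha^7$ for $l\ge2$:
\begin{equation}\label{main}
\boxed{\begin{aligned}
E^{(7)}=\frac{\mu\,\alpha(Z\alpha)^6}{\pi}\Big\{&
\sum_az_a^2\eta_a^3\Big[\frac23\ln\frac1{\eta_a(Z\alpha)^2}+\frac{47}{144}\Big]R_4
+\rho\sum_az_a^2\eta_a\Big[\frac76R_4-\frac23\widetilde R\Big]\\
&+Z\rho\Big[\frac{49}{450}R_4-\frac4{15}\widetilde R-T\Big]
+\frac{11}{30}\,q_2^2R_4-\mathcal B\Big\}.
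\end{aligned}}
\end{equation}
Here $T$ is given by~\eqref{T} and~\eqref{cnl}, $\mathcal B$ by~\eqref{B}
and~\eqref{bi}, and
$\widetilde R=\langle r^{-4}\ln(Z\alpha\,e^\gamma r)\rangle$ in atomic units.
If~\eqref{main} is expanded in the explicit powers of $Z$ inside the braces,
the terms $Z^0$ and $Z^2$ are the self-energies of the two particles with
their recoil corrections. The term $Z^1$ is the pure-recoil correction of
order $(Z\alpha)^7$.

The expectation values are elementary. With $\Lambda=l(l+1)$ and the harmonic
numbers $\mathcal H_k$,
\begin{gather}
R_3=\frac2{n^3\Lambda(2l+1)},\qquad
R_4=\frac{2(3-\Lambda/n^2)}{4\Lambda-3}R_3,\qquad
R_5=\frac{5R_4-2R_3/n^2}{3(\Lambda-2)},\\
\widetilde R=\Big[\ln\frac{nZ\alpha}2+\mathcal H_{2l}+\mathcal H_{2l+1}
-\mathcal H_{n+l}\Big]R_4
+\frac2{4\Lambda-3}\Big[\frac3{\Lambda n^4}-\Big(2+\frac3{2\Lambda}\Big)R_3
-\Big(\Lambda+\frac54\Big)R_4\Big].
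\end{gather}
The last formula follows by differentiating the Kramers recursion with
respect to the exponent. The starting value is~\cite{Adkins}
\[
\langle r^{-2}(\ln r+\gamma)\rangle=R_2\Big[\ln\frac n2+\mathcal H_{2l}
+\mathcal H_{2l+1}-\mathcal H_{n+l}\Big].
\]

For an infinitely heavy nucleus, the braces in~\eqref{main} reduce to
\[
\Big[\frac23\ln(Z\alpha)^{-2}+\frac{499}{720}\Big]R_4-b_1-b_3-b_4 .
\]
The logarithm is the same as for spin $1/2$. The constant multiplying $R_4$
is different: for spin $1/2$ it is $589/720$, and further terms arise from
the anomalous magnetic moment~\cite{JCP,PP}.

For pionium, $Z=1$, $\rho=\frac14$, $q_1=1$, $q_2=0$ and $q_3=\frac14$, so
that
\begin{align}\label{pionium}
E^{(7)}_{\pi\pi}=\frac{m_\pi\alpha^7}{8\pi}\Big\{&
\Big[\frac23\ln\frac2{\alpha^2}+\frac{5137}{3600}\Big]R_4
-\frac{14}{15}\widetilde R-\frac76\Big[c_{nl}-\frac{81}{40n^2}\Big]R_3\nonumber\\
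&-\frac{17}{20}R_5-4b_1-b_2-b_4\Big\}.
\end{align}
The logarithmic term is $\frac{17}{60\pi}m_\pi\alpha^7R_4\ln(1/\alpha)$.

For circular states ($l=n-1$) with large $n$, the $b_i$ can be found
analytically. Let $N_r$ and $L$ be the radial action and the angular
momentum, with angles $\chi,\theta$ and frequencies $\Omega_r,\Omega_\theta$.
Let $P_k$ be the contribution of the harmonics $\pm(k_r,k_\theta)$ to the
classical time average of $A\cdot C$. For an odd function $\varphi$, the
correspondence rule of Kramers and Born gives
\begin{equation}\label{corr}
\re\langle A\cdot\varphi(\Delta)C\rangle\simeq\frac12\sum_k
\Big[k_r\frac\partial{\partial N_r}+\frac{k_\theta}L\frac\partial{\partial L}L\Big]
P_k\,\varphi(k_r\Omega_r+k_\theta\Omega_\theta)
\end{equation}
at $N_r=0$ and $L=n$, with corrections of relative order $1/n$. The factor
$L$ accounts for the orientations of the orbit. The one even function that
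occurs gives $(\bs p|\bs p)_2\simeq n^{-8}\ell_n$, where
$\ell_n=\ln(2/n^3)$.

The current~\eqref{J} is the time derivative of the dipole moment
\[
\bs D=\bs r\,\big\{q_1-\tfrac12[q_3-(1-3\rho)q_1](p^2+V)\big\}.
\]
Put $\xi=(Z\alpha/L)^2$. To first order in $\xi$ and in the eccentricity
$e_0$, the orbits of $H$ in atomic units are
\begin{gather*}
r=L^2(1-\tfrac12\xi)(1-e_0\cos\chi),\qquad
\phi=\theta+2(1+\rho\xi)\,e_0\sin\chi,\qquad
e_0^2=\frac{2N_r}L\big[1+(\tfrac12-\rho)\xi\big],\\
\Omega_r=L^{-3}(1+\tfrac12\rho\xi),\qquad
\Omega_\theta=L^{-3}\big[1+\tfrac12(1+\rho)\xi\big].
\end{gather*}
The harmonics that contribute to~\eqref{corr} are
\begin{align*}
\bs D\cdot\bs D:&\quad P_{01}=q_1^2L^4(1-\xi),\quad
P_{11}=\tfrac12N_rL^3\big[q_1^2+(\tfrac12q_1^2-q_1q_3)\xi\big],\\
Q_{ij}Q_{ij}:&\quad P_{02}=\tfrac12L^8,\quad P_{12}=N_rL^7,\quad
P_{-1,2}=9N_rL^7,\quad P_{10}=\tfrac23N_rL^7,\\
\bs p\cdot\bs W:&\quad P_{01}=4L^2,\quad P_{11}=2N_rL .
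\end{align*}
We take $\varphi=\Delta^3\ln|2\Delta|$ in the first and third lines, and
$\varphi=\Delta^5\ln|2\Delta|$ in the second. In the first line we retain the
term linear in $\xi$. The result is
\begin{align}
n^8b_1&\simeq\frac23\ell_n+\frac53\ln2-\frac76,&
n^8b_3&\simeq\frac{16}{15}\ell_n-\frac{24}5\ln2+\frac{243}{40}\ln3-\frac{12}5,
\nonumber\\
n^8b_2&\simeq2\ln2-\frac{11}6,&
n^8b_4&\simeq-\frac{16}{15}\ell_n-\frac{28}{15}\ln2+\frac25 .\label{basym}
\end{align}
The coefficients of $\ell_n$ reproduce the sum rules~\eqref{sumrules} at
$d=3$.

Equations~\eqref{main} and~\eqref{basym} give the large-$n$ shift explicitly
for any masses. For circular states of pionium,
\begin{equation}
E^{(7)}_{\pi\pi}=\frac{m_\pi\alpha^7}{8\pi n^8}\Big[\frac{34}{15}\ln\frac1\alpha
+\frac{44}{15}\ln n-\frac{116}{15}\ln2-\frac{14}{15}\gamma+\frac{11501}{1800}\Big],
\end{equation}
where each coefficient has corrections of order $1/n$.

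\section{Conclusion}

Equation~\eqref{main} gives the full $\alpha^7$ term in the spectrum of two
pointlike spinless particles for $l\ge2$ and arbitrary masses. Together with
the lower orders~\cite{ZPP,PPP}, it determines these levels in scalar QED up
to terms of order $\alpha^8$, apart from logarithms. Three independent
properties test the pure-recoil part. Its poles cancel, its soft and
ultrasoft integrands match in every dimension, and its velocity dependence
agrees with the two-photon cut. The ultrasoft and soft radiative parts agree
with the spin-independent terms of~\cite{PP}.

The result has the following limits. S and P states require hard contact
terms that we have not calculated. The four Bethe logarithms are defined by
convergent sums, but have been evaluated here only in the limit of large
circular orbits. For real hadronic atoms, electronic vacuum
polarization~\cite{PPP,AJ} and hadronic structure, including the
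polarizabilities~\cite{BT}, must be added. Electronic vacuum polarization in
particular is far larger than~\eqref{main}, and the $\alpha^7$ shift in
pionium lies well below present experimental sensitivity.

\end{document}
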